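\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\acl}{\operatorname{acl}}

\title{A short construction of groups in geometric $C$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delon and Maalouf's theorem provides an infinite definable group in every non-trivial, geometric, definably maximal $C$-minimal structure whose tree has no definable bijection between a bounded and an unbounded interval. We give a short proof. The group is either a group of permutations of a ball or a subquotient of a group of germs.
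\end{abstract}

\section{Introduction}

Zilber expected the geometry of algebraic closure in a strongly minimal structure to come from a group or a field whenever it is non-trivial. Hrushovski \cite{Hr} refuted this, but the expectation is correct in the presence of a suitable topology. It holds for Zariski geometries, by Hrushovski and Zilber \cite{HZ}, and it has an o-minimal counterpart, due to Peterzil and Starchenko \cite{PeS}.

For $C$-minimal structures \cite{HM,MS} with the exchange property, Maalouf \cite{M1,M2} obtained an infinite definable group in the non-trivial locally modular case. Castle and Hasson \cite{CH} have since constructed type-definable groups in a much wider topological setting, still under a linearity assumption. Delon and Maalouf \cite{DM} replaced linearity by two conditions which ensure the existence of limits. Their result is the subject of this paper.

\begin{main}
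Let $\M$ be a non-trivial, geometric, definably maximal $C$-minimal structure. Assume that no bounded interval of its underlying tree is in definable bijection with an unbounded one. Then $\M$ defines an infinite group.
\end{main}

We keep the plan of \cite{DM}, which goes back to \cite{PeS}. One considers a family of curves through a point. If the curves locally coincide, there is a group; if not, one composes them up to tangency. The case distinction, the idea of the tangent as the closest curve of the family, and the use of symmetry to rule out dilation all come from \cite{DM}.

The simplification is to work inside the group $G$ of germs of definable $C$-automorphisms at the point. This group carries a $C$-relation invariant on both sides. We show that some ball $K$ of $G$ is a subgroup and that the germs tangent to the identity form a normal subgroup $N$ of $K$. The required group is $K/N$. This removes the theory of derivatives between comparable families developed in \cite{DM}, the verification of the group axioms, and the need to make evaluation at a point injective on the family. In the case where the curves coincide, we work on a ball from the start, so that the type-definable groups of \cite{M1,M2} are not needed. Apart from basic properties of pregeometries and $C$-relations, we quote only the monotonicity theorems for $C$-minimal and o-minimal structures.

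Section \ref{sprel} collects the preliminaries. Section \ref{sfam} produces either a group or a family of functions with a common fixed point and distinct germs. Tangents to such a family are studied in Section \ref{stan}, and the group $K/N$ is constructed in Section \ref{slaw}.

\section{Preliminaries}\label{sprel}

\textbf{\emph{Notation.}} As in \cite{DM}, the universe $M$ of a $C$-structure $\M$ is the set of leaves of its underlying tree $T$, and $C(x,y,z)$ means $x\wedge y<y\wedge z$. For $x\neq y$ there is always $z\ne y$ with $C(x,y,z)$. Elements of $T\setminus M$ are called \emph{nodes}, and $br_x$ is the branch of $x$. An interval between two nodes is bounded, and an interval ending at a leaf is unbounded. For distinct $a,b\in M$, the sets
\[B(a,b)=\{x:\neg C(x,a,b)\}\qquad\text{and}\qquad\{x: C(a,x,b)\}\]
are the \emph{closed ball} and the \emph{cone} of $b$ at the node $a\wedge b$, which is their \emph{basis}. We also write $\Lambda_\nu$ for the closed ball with basis $\nu$. A \emph{ball} is a set of either kind; singletons do not count as balls. Balls are infinite and clopen, and form a basis of the topology. They have the following properties.
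\begin{itemize}
\item[(B1)] Two balls are nested or disjoint.
\item[(B2)] If $x\in B(a,b)\setminus\{a,b\}$, then $B(a,b)$ equals $B(x,a)$ or $B(x,b)$.
\item[(B3)] If $x$ and $y$ range over two disjoint balls, then $B(x,y)$ is constant.
\end{itemize}
A \emph{$C$-isomorphism} is a bijection preserving $C$ and $\neg C$. Definable means definable with parameters.

\begin{definition}
The structure $\M$ is \emph{$C$-minimal} if, in every model of its theory, the definable sets in one variable are Boolean combinations of balls and points. It is \emph{geometric} if $\acl$ has the exchange property in every model, and \emph{non-trivial} if, in some model, some element is algebraic over a non-empty set but over no single element of that set. It is \emph{definably maximal} if every definable chain of cones has a common point.
\end{definition}

The hypotheses of the theorem pass to elementary extensions. The groups we construct live on subsets of $M$ containing a cone, and the existence of such a group passes to elementary substructures. So from now on \emph{$\M$ is geometric, $C$-minimal and sufficiently saturated}. The letter $A$ denotes a small set of parameters. A tuple is \emph{generic} over $A$ if its coordinates are algebraically independent over $A$.

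Say that $Y\subset M$ has \emph{complexity at most $n$} if it is a Boolean combination of at most $n$ balls and points. By compactness, complexity is bounded in any definable family. A ball containing none of these $n$ sets lies inside or outside each of them, and all such cones at a given node behave alike. This gives the following.
\begin{itemize}
\item[(C1)] Among $n+1$ pairwise disjoint balls, one is contained in $Y$ or disjoint from $Y$.
\item[(C2)] At any node, $Y$ meets at most $n$ cones or contains all but at most $n$ cones.
\item[(C3)] Every $e\in M$ has a punctured neighborhood contained in $Y$ or disjoint from $Y$. Moreover $Y$ has finitely many isolated points.
\end{itemize}
A property holds \emph{as $x\to e$} if it holds on a punctured neighborhood of $e$. By (C3), either a definable property or its negation holds as $x\to e$. Branches are o-minimal, as one sees by applying $C$-minimality to $\{x:x\wedge c\in J\}$ for definable $J\subset br_c$.

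\begin{fact}[{\cite[Theorem 3.11]{HM}}]\label{fHM}
Let $f$ be a definable partial function from $M$ to $M$. All but finitely many points of its domain have a neighborhood on which $f$ is constant or a $C$-isomorphism onto its image.
\end{fact}

\begin{fact}[{\cite[Theorem 4.2]{PiS}}]\label{fPS}
In an o-minimal structure, the domain of a definable unary function is a finite union of points and of intervals on each of which the function is constant or a monotone bijection onto an interval.
\end{fact}

The first two parts of the next lemma are standard. Part (i) is a form of the independent neighborhood property of \cite{CH}.

\begin{lemma}\label{generic}
Let $\bar a$ be generic over $A$.
\begin{enumerate}
\item[(i)] Any ball is definable over some $A'\supset A$ over which $\bar a$ is generic. Replacing $A$ by $A'$ will be called \emph{naming} the ball.
\item[(ii)] Every $A$-definable set containing $\bar a$ is a neighborhood of $\bar a$.
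\item[(iii)] Let $e\in A$ and let $\varphi$ be a formula over $A$ such that $\varphi(\bar a,x)$ holds as $x\to e$. Then $\bar a$ has a neighborhood $D$ such that $\forall \bar y\in D\ \varphi(\bar y,x)$ holds as $x\to e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ball is defined by any two points $c_1,c_2$ taken in two suitable cones at its basis. Choose $c_1\notin\acl(A\bar a)$ and $c_2\notin\acl(A\bar ac_1)$. By exchange, $\bar a$ is generic over $Ac_1c_2$.

(ii) For a single element this follows from (C3). Let $\bar a=(\bar a_0,a)$ belong to the $A$-definable set $Y$. The fiber of $Y$ over $\bar a_0$ contains a cone $D\ni a$. Name $D$ and apply induction to $\{\bar y:\{\bar y\}\times D\subset Y\}$.

(iii) Name a cone $W\ni e$ such that $\varphi(\bar a,x)$ holds on $W\setminus\{e\}$, and apply (ii).
\end{proof}

The following form of \cite[Lemma 2.2]{DM} is our main tool. Call a binary relation $P$ \emph{total} on a set if any distinct $u,v$ in the set satisfy $P(u,v)$ or $P(v,u)$.

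\begin{lemma}\label{pairs}
Let $b$ be generic over $A$ and let $P$ be an $A$-definable binary relation. There is a cone $U\ni b$ such that $P$ holds for all pairs of distinct elements of $U$, or for none. In particular it holds for all if $P$ is total near $b$, and for none if $P$ is asymmetric.
\end{lemma}

\begin{proof}
By (C3), after possibly negating $P$, there is a cone $D\ni b$ with $P(b,v)$ for all $v\in D\setminus\{b\}$. Name $D$. By Lemma \ref{generic}(ii), the formula $\forall v\in D\setminus\{u\}\ P(u,v)$ holds for all $u$ in a cone $U$ with $b\in U\subset D$.
\end{proof}

\begin{lemma}\label{iso}
Let $f$ be an injective $A$-definable partial function from $M$ to $M$, defined at a point $b$ generic over $A$. Then $f$ maps every small enough closed ball around $b$ $C$-isomorphically onto a closed ball.
\end{lemma}

\begin{proof}
By Fact \ref{fHM}, $f$ is a $C$-isomorphism from a cone $D\ni b$ onto $f(D)$. Name $D$. Since $f(b)$ is generic, $f(D)$ contains a ball $B(f(b),f(b'))$ with $b'\in D\setminus\{b\}$. The preimage of this ball is $B(b,b')$, and the claim follows.
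\end{proof}

The two extra hypotheses of the theorem are used only in the next lemma. It takes the place of the theorem on limits which \cite{DM} quotes from \cite{D}. We say that $\M$ satisfies (H) if it is definably maximal and there is no definable bijection between a bounded and an unbounded interval of $T$.

\begin{lemma}\label{limit}
Assume \textup{(H)}. Let $U$ be a cone, let $e\in M$, and let $(X_i)$ be a definable decreasing family of non-empty subsets of $U$, indexed by the nodes $i\geq i_0$ of $br_e$. Then some point of $U$ lies in the closure of every $X_i$.
\end{lemma}

\begin{proof}
Let $n$ bound the complexity of the $X_i$. Call a set \emph{avoided} if it is disjoint from some $X_i$. A finite union of avoided sets is avoided, and $U$ is not avoided. Suppose for a contradiction that every point of $U$ has an avoided neighborhood.

Among $n+1$ pairwise disjoint subcones of $U$, one is avoided. Indeed, pick a point in each, take $X_i$ containing none of these points, and apply (C1). Hence some non-avoided cone $\Gamma\subset U$ does not contain two disjoint non-avoided cones. The non-avoided subcones of $\Gamma$ then form a definable chain, so they have a common point $c$. Thus every subcone of $\Gamma$ not containing $c$ is avoided.

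Let $\alpha$ be the basis of $\Gamma$, and let $\beta>\alpha$ be a node of $br_c$ with $\Lambda_\beta$ avoided. For $\alpha<\nu<\beta$, the set $Y_\nu=\{z:z\wedge c=\nu\}$ is a union of avoided cones at $\nu$. If there are infinitely many of them, some $X_i$ misses $n+1$ of them, and by (C2) it meets only finitely many. So in all cases $Y_\nu$ is avoided. Therefore
\[\rho(\nu)=\inf\{i\geq i_0: X_i\cap Y_\nu=\emptyset\}\]
is a definable function from $(\alpha,\beta)$ to the nodes of $br_e$. Apply Fact \ref{fPS} to $\rho$, in the o-minimal order obtained by placing $[\alpha,\beta]$ and $[i_0,e]$ end to end. If the image of $\rho$ were cofinal below $e$, we would get a definable bijection from a subinterval of $(\alpha,\beta)$ onto an unbounded interval. So $\rho$ is bounded by a node, and $\Gamma=\Lambda_\beta\cup\bigcup_\nu Y_\nu$ is avoided. This is a contradiction.
\end{proof}

\begin{remark}
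The closures are needed, as the family $X_i=\Lambda_i\setminus\{e\}$ shows. The complements of these sets show that Lemma 2.3 and Corollary 2.4 of \cite{DM} require an additional hypothesis. We do not use those statements.
\end{remark}

\section{Families of functions with a fixed point}\label{sfam}

\begin{definition}
A \emph{separated family} is a definable family $(g_u)_{u\in U}$ of $C$-automorphisms of a closed ball $W$, indexed by a cone $U$, such that the $g_u$ all fix a point $e\in W$ and have pairwise distinct germs at $e$.
\end{definition}

Consider an $A$-definable ternary relation on $M$, written $u\cdot x=z$, in which any two coordinates determine at most one value of the third. The formulas $L_u(x)=R_x(u)=u\cdot x$ define injective partial functions. A \emph{triangle} is a triple $(a,e,c)$ with $a\cdot e=c$ in which one pair of coordinates, and hence every pair, is generic over $A$. The next lemma corresponds to the results of \cite{M1} from which \cite{DM} starts.

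\begin{lemma}\label{quasi}
Let $(a,e,c)$ be a triangle and let $Z$ be a small enough closed ball around $c$. Then $D=R_e^{-1}(Z)$ and $W=L_a^{-1}(Z)$ are closed balls, which shrink to $a$ and $e$ as $Z$ shrinks to $c$. For all $u\in D$ and $x\in W$, the maps $L_u:W\to Z$ and $R_x:D\to Z$ are $C$-isomorphisms.
\end{lemma}

\begin{proof}
By Lemma \ref{iso}, both $L_a^{-1}$ and $R_e^{-1}$ map some closed ball $Z_0\ni c$ $C$-isomorphically onto closed balls. This gives the first assertion. Name $Z_0$, keeping $(a,e)$ generic. By Lemma \ref{generic}(ii), for $u$ near $a$ we have $u\cdot e\in Z_0$, and $L_u^{-1}$ maps $Z_0$ $C$-isomorphically onto a closed ball.

For distinct $u,v$ near $a$, put $K=B(u\cdot e,v\cdot e)$. The balls $L_u^{-1}(K)$ and $L_v^{-1}(K)$ both contain $e$. So the relation $L_u^{-1}(K)\subset L_v^{-1}(K)$ is total near $a$, and Lemma \ref{pairs} over $Ae$ gives
\[L_u^{-1}(K)=L_v^{-1}(K)\qquad\text{for all distinct $u,v$ near $a$.}\]
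Now let $Z$ be small and write $Z=B(a\cdot e,a_1\cdot e)$ with $a_1\in D$. Then $L_{a_1}^{-1}(Z)=L_a^{-1}(Z)=W$. For any other $u\in D$, by (B2), $Z$ equals $B(u\cdot e,a\cdot e)$ or $B(u\cdot e,a_1\cdot e)$, so again $L_u^{-1}(Z)=W$. The argument for $R_x$ is symmetric.
\end{proof}

\begin{prop}\label{family}
If $\M$ is non-trivial, then it defines a group law on a closed ball or a separated family.
\end{prop}

\begin{proof}
Take an element $c$ and a minimal set over which it is algebraic, with at least two elements. Write this set as $A\cup\{a,e\}$ with $a,e$ distinct and outside $A$. By minimality and exchange, any two of $a,e,c$ are generic over $A$ and the third is algebraic over them and $A$. For each of the three elements, name a cone separating it from its other conjugates over $A$ and the remaining two. Each is then definable over $A$ and the remaining two, so $(a,e,c)$ is a triangle for some relation $u\cdot x=z$ as above.

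The set $\{x:\exists u\ u\cdot x=c\}$ contains $e$, so it is infinite. Choose $e'\notin\acl(Aec)$ in it. We obtain a second triangle $(a',e',c)$, and $(e,e',c)$ is generic over $A$. Apply Lemma \ref{quasi} to both triangles with the same $Z$, obtaining $D,W$ and $D',W'$. Consider the $C$-isomorphisms
\[\sigma_{u',u}=L_{u'}^{-1}\circ L_u:W\to W'\qquad(u\in D,\ u'\in D').\]
For $y\in W'$ and $z\in Z$, put $s_{y,z}=\sigma_{u',u}$, where $u\cdot e=z=u'\cdot y$. Then $s_{y,z}(e)=y$, and every $\sigma_{u',u}$ is of this form. The formula for $s_{y,z}(x)$ has parameters in $Ae$ and does not involve $Z$. By (C3) there are two cases.

\medskip\noindent
\emph{Case 1: as $z\to c$, the maps $s_{e',z}$ and $s_{e',c}$ have the same germ at $e$.}
Choose such a $z_0\notin\acl(Aee'c)$. By Lemma \ref{generic}(iii), applied to $(e',c,z_0)$ over $Ae$, the maps $s_{y,z}$ and $s_{y,z_0}$ agree on a fixed neighborhood of $e$ for all $(y,z)$ near $(e',c)$. After shrinking $Z$, the map $s_y=s_{y,z}:W\to W'$ is therefore independent of $z\in Z$. So each member of $\Sigma=\{\sigma_{u',u}:u\in D,\ u'\in D'\}$ is determined by its value at $e$.

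We conclude by the classical argument for webs satisfying Reidemeister's condition. Let $s\in\Sigma$. The equation $u\cdot e=u'\cdot s(e)$ can be solved for either of $u\in D$, $u'\in D'$ when the other is given, and it implies $s=\sigma_{u',u}$. Any three members of $\Sigma$ can thus be written as $\sigma_{v',u}$, $\sigma_{u',u}$, $\sigma_{u',v}$, and
\[\sigma_{v',u}\circ\sigma_{u',u}^{-1}\circ\sigma_{u',v}=\sigma_{v',v}\in\Sigma.\]
Hence $\Sigma s_{e'}^{-1}$ is a group of permutations of $W'$. Evaluation at $e'$ identifies it with $W'$, with the definable law $y*y'=s_y(s_{e'}^{-1}(y'))$.

\medskip\noindent
\emph{Case 2: as $z\to c$, these germs are different.}
By Lemma \ref{pairs} over $Aee'$, there is a cone $U$ with $c\in U\subset Z$ such that the $s_{e',z}$, for $z\in U$, have pairwise distinct germs at $e$. The maps $g_z=s_{e',c}^{-1}\circ s_{e',z}$ form a separated family.
\end{proof}

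\section{Germs and their tangents}\label{stan}

Fix a separated family $(g_u)_{u\in U}$ on $W$, with fixed point $e$. Let $A$ contain $e$ and the parameters of the family, and let $b\in U$ be generic over $A$. To \emph{shrink $U$} means to replace it by a smaller cone around $b$ and to name that cone. For $D\subset U$ we write $g_D(x)=\{g_u(x):u\in D\}$.

Let $G$ be the group of germs at $e$ of definable $C$-automorphisms of $W$ fixing $e$. We identify $g_u$ with its germ. For $f,g,h\in G$, define
\[C(f,g,h)\iff C(f(x),g(x),h(x))\text{ as }x\to e.\]
This relation is invariant under left multiplication, because the maps preserve $C$. It is invariant under right multiplication, because they are homeomorphisms fixing $e$. By (C3), finitely many germs satisfy the same relations $C$, $\neg C$, $=$, $\neq$ as their values at $x$, as $x\to e$. Consequently the closed balls $B(f,g)=\{h\in G:\neg C(h,f,g)\}$, for $f\ne g$, satisfy (B1)--(B3).

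We put $B_{uv}=B(g_u,g_v)$ for distinct $u,v\in U$. The relation $C$ between words in the $g_u^{\pm1}$ is a definable condition on the indices. So is inclusion between the balls spanned by such words, since $B(f,g)\subset B(f',g')$ means $f,g\in B(f',g')$.

\begin{lemma}\label{cont}
After shrinking $U$, the following holds for all distinct $u,v\in U$. There is a neighborhood $D$ of $u$ such that, as $x\to e$,
\[\forall w\in D\quad C(g_v(x),g_u(x),g_w(x)).\]
\end{lemma}

\begin{proof}
Every cone contains a generic pair, so by Lemma \ref{pairs} it suffices to treat a pair $(u,v)$ generic over $A$. Apply Lemma \ref{pairs} at $u$, over $Av$. We get a cone $D_0$ with $u\in D_0\subset U\setminus\{v\}$ such that each of
\[C(g_v,g_w,g_{w'}),\qquad C(g_w,g_v,g_{w'})\]
has a constant truth value for distinct $w,w'\in D_0$. The second relation is asymmetric in $(w,w')$, so it is false. Choose $u'\in D_0\setminus\acl(Auv)$.

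Suppose the first relation is true. Lemma \ref{generic}(iii) gives a neighborhood $D$ of $u$ such that, as $x\to e$, we have $C(g_v(x),g_w(x),g_{u'}(x))$ for all $w\in D$. Then $g_D(x)$ lies in a cone not containing $g_v(x)$, which proves the assertion.

Suppose it is false. Then, for any finitely many $w\in D_0$, the points $g_w(x)$ lie in distinct cones at the node $g_u(x)\wedge g_v(x)$, as $x\to e$. Since $g_u\neq g_{u'}$, Lemma \ref{generic}(iii) gives subcones $D\ni u$ and $D'\ni u'$ of $D_0$ with $g_D(x)\cap g_{D'}(x)=\emptyset$ as $x\to e$. Let $n$ bound the complexity of the sets $g_D(x)$. As $x\to e$, both $g_D(x)$ and $g_{D'}(x)$ meet more than $n$ cones at that node. By (C2), $g_D(x)$ contains all but at most $n$ of these cones, so it meets $g_{D'}(x)$. This is a contradiction.
\end{proof}

\begin{definition}
A germ is \emph{tangent} to $g_u$ if it belongs to $N_u=\bigcap_{v\in U\setminus\{u\}}B_{uv}$.
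\end{definition}

By Lemma \ref{cont}, for distinct $u,v\in U$,
\begin{equation}\label{small}
B_{uw}\subset B_{uv}\quad\text{and}\quad g_v\notin B_{uw}\qquad\text{for all $w\neq u$ near $u$.}
\end{equation}
In particular, further shrinking of $U$ does not change $N_u$ for the remaining $u$. Also, by (\ref{small}) and (B1), $N_u$ and $N_v$ lie in disjoint balls. So a germ is tangent to at most one member of the family, and (B3) gives
\begin{equation}\label{span}
B(f,g)=B_{uv}\qquad\text{for all $f\in N_u$ and $g\in N_v$.}
\end{equation}

\begin{example}
In an algebraically closed valued field of characteristic $2$, let $U$ be the maximal ideal, let $W\subset U$ be a closed ball around $e=0$, and let $g_u(x)=(1+u^2)x+ux^2$. This is a separated family, and $N_u$ consists of the germs with derivative $1+u^2$ at $0$. Since $g_u(u+v)=g_v(u+v)$, no restriction of the family makes $u\mapsto g_u(x)$ injective for all $x\neq0$ near $0$. So it cannot be restricted to a nice family in the sense of \cite{DM}.
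\end{example}

\begin{lemma}\label{homog}
After shrinking $U$, all distinct $u,v\in U$ satisfy
\[g_u^{-1}N_u=g_v^{-1}N_v,\qquad N_ug_u^{-1}=N_vg_v^{-1},\qquad g_u^{-1}B_{uv}=g_v^{-1}B_{uv}.\]
\end{lemma}

\begin{proof}
The sets $g_u^{-1}B_{uw}$, for distinct $u,w\in U$, are balls containing $1$, so they form a chain. Hence the $A$-definable relation
\[P(u,v):\qquad\forall w'\in U\setminus\{v\}\ \ \exists w\in U\setminus\{u\}\quad g_u^{-1}B_{uw}\subset g_v^{-1}B_{vw'}\]
is total. It implies $g_u^{-1}N_u\subset g_v^{-1}N_v$, so Lemma \ref{pairs} gives the first equality. The second is proved in the same way with multiplication on the right. For the third, apply Lemma \ref{pairs} to the total relation $g_u^{-1}B_{uv}\subset g_v^{-1}B_{uv}$.
\end{proof}

From now on $U$ is fixed so that Lemmas \ref{cont} and \ref{homog} hold.

\begin{prop}\label{tangent}
Assume \textup{(H)}. There are distinct $p,q\in U$ such that every germ in $B_{pq}$ is tangent to some $g_u$.
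\end{prop}

\begin{proof}
Let $n$ bound the complexity of the sets $g_U(x)$. Take distinct $p_0,\dots,p_n\in U$. By (\ref{small}), choose $q_j\neq p_j$ such that $B_{p_jq_j}$ contains no $g_{p_k}$ with $k\neq j$. As $x\to e$, the $n+1$ balls $B(g_{p_j}(x),g_{q_j}(x))$ are then pairwise disjoint, and each meets $g_U(x)$. By (C1) one of them is contained in $g_U(x)$, and by (C3) the same $j$ works as $x\to e$. Put $(p,q)=(p_j,q_j)$.

Let $g\in B_{pq}$. Then $g(x)\in g_U(x)$ as $x\to e$. So the sets
\[X_i=\{w\in U: g_w(x)=g(x)\text{ for some }x\in\Lambda_i\setminus\{e\}\},\]
for nodes $i\in br_e$ with $\Lambda_i\subset W$, are non-empty. Lemma \ref{limit} gives $u\in U$ in the closure of all of them. Let $v\in U\setminus\{u\}$, and let $D$ be as in Lemma \ref{cont}. Since $D$ meets every $X_i$, there are points $x\neq e$ arbitrarily close to $e$ with $g(x)\in g_D(x)$. Hence $C(g_v(x),g_u(x),g(x))$ holds at points $x\ne e$ arbitrarily close to $e$. By (C3) we get $C(g_v,g_u,g)$, and so $g\in B_{uv}$. Thus $g\in N_u$.
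\end{proof}

\section{The quotient group}\label{slaw}

Assume (H), and let $p,q$ be given by Proposition \ref{tangent}. Replace every $g_u$ by $g_p^{-1}g_u$. Left multiplication preserves $C$, so all the conclusions of Section \ref{stan} remain true, and now $g_p=1$. Put
\[N=N_p,\qquad K=B_{pq},\qquad S=\{u\in U:g_u\in K\}.\]
The set $S$ is definable, and by (\ref{small}) it is a neighborhood of $p$. Lemma \ref{homog} gives
\begin{equation}\label{coset}
N_u=g_uN=Ng_u\qquad\text{for all }u\in U.
\end{equation}

\begin{lemma}\label{subgroups}
The set $K$ is a subgroup of $G$, and $N$ is a normal subgroup of $K$. The map $u\mapsto g_uN$ is a bijection from $S$ onto $K/N$.
\end{lemma}

\begin{proof}
Let $h\in N$. For $u\neq p$ we have $hg_u\in N_u$ by (\ref{coset}), so $hB_{pu}=B(h,hg_u)=B_{pu}$ by (\ref{span}). Intersecting over $u$ gives $hN=N$. As $1\in N$, it follows that $N$ is a subgroup.

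If $N_u$ meets $K$, then $N_u\subset K$. Indeed, by (\ref{small}), $N_u$ lies in a ball which omits $g_p$ or $g_q$, and this ball must be contained in $K$ by (B1). Proposition \ref{tangent} now shows that $K$ is the disjoint union of the cosets $N_u=g_uN=Ng_u$ for $u\in S$. In particular $NK=K$.

The third equality of Lemma \ref{homog} gives $g_q^{-1}K=g_p^{-1}K=K$. For any other $u\in S$, by (B2), $K$ equals $B_{up}$ or $B_{uq}$, and the same equality gives $g_u^{-1}K=K$. So $k^{-1}K=K$ for every $k\in K$, and $K$ is a subgroup. By (\ref{coset}), $N$ is normal in $K$.
\end{proof}

\begin{prop}\label{group}
If $\M$ satisfies \textup{(H)} and defines a separated family, then it defines a group law on a subset of $M$ containing a cone.
\end{prop}

\begin{proof}
Transport the law of $K/N$ to $S$. For $u,v,w\in S$, we have $u*v=w$ exactly when $g_ug_v\in N_w$, that is, when
\[\forall w'\in U\setminus\{w\}\quad\neg C(g_ug_v,\,g_w,\,g_{w'}).\]
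This is a definable condition on $(u,v,w)$.
\end{proof}

Together with the reduction to saturated structures in Section \ref{sprel}, Propositions \ref{family} and \ref{group} prove the result announced in the introduction.

\begin{theorem}
Let $\M$ be a non-trivial, geometric, definably maximal $C$-minimal structure. Assume that no bounded interval of its underlying tree is in definable bijection with an unbounded one. Then $\M$ defines an infinite group, whose underlying set is a subset of $M$.
\end{theorem}

\end{document}
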